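# Sharp large-diffusion asymptotics for the parabolic Anderson model with voter catalyst

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gärtner, den Hollander and Maillard proved that, in dimension $d\ge5$, the annealed Lyapunov exponents $\lambda_p(\kappa)$ of the parabolic Anderson model with voter catalyst tend to $\rho\gamma$ as $\kappa\to\infty$. They conjectured the exact rate for the simple random walk kernel. We prove their conjecture, and more generally determine $\lim_{\kappa\to\infty}\kappa(\lambda_p(\kappa)-\rho\gamma)$ for every irreducible kernel. For centred kernels of finite variance in $d=5$, this gives intermittency for all large $\kappa$. We also extend their high-dimensional theorem to all strongly transient kernels, and show that $\kappa\mapsto\lambda_p(\kappa)$ can fail to be convex when the kernel has a drift.

## 1. Introduction

Let $a$ be a probability distribution on $\mathbb Z^d$ whose support generates $\mathbb Z^d$. In the voter model $\xi_t\in\{0,1\}^{\mathbb Z^d}$, site $x$ copies the opinion at $x+y$ at rate $a(y)$. Fix $\rho\in(0,1)$ and $\gamma>0$. Started from the Bernoulli measure $\nu_\rho$, the voter model converges in law to an equilibrium $\mu_\rho$. Consider
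$$\partial_tu=\kappa\Delta u+\gamma\xi u,\qquad u(\cdot,0)=1,\qquad \lambda_p(\kappa)=\lim_{t\to\infty}\frac1{pt}\log\mathbb E[u(0,t)^p],\quad p\in\mathbb N,$$
where $\Delta f(x)=\sum_{|e|=1}[f(x+e)-f(x)]$.

By [1, Theorems 1.3 and 1.4(ii)], the limit exists, is the same for the initial laws $\nu_\rho$ and $\mu_\rho$, and lies in $(\rho\gamma,\gamma]$. The model is *intermittent* if $\lambda_1<\lambda_2<\cdots$. Since $p\mapsto p\lambda_p$ is convex and vanishes at $0$, the inequality $\lambda_1<\lambda_2$ suffices for this.

Throughout, $dk$ denotes Lebesgue measure divided by $(2\pi)^d$, and $k$-integrals are over $[-\pi,\pi]^d$ unless indicated otherwise. Fourier transforms use the kernel $e^{ik\cdot x}$. Put
$$\alpha(k)=\sum_ya(y)(1-e^{ik\cdot y}),\qquad b=\operatorname{Re}\alpha,\qquad \omega(k)=2\sum_{j=1}^d(1-\cos k_j).$$
The symmetrised walk has return probability $g(t)=\int e^{-tb}\,dk$. Set
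$$G=\int_0^\infty g(t)\,dt=\int\frac{dk}{b},\qquad G^*=\int_0^\infty tg(t)\,dt=\int\frac{dk}{b^2},\qquad \chi=\frac{\rho(1-\rho)}G,\qquad\beta=\chi\gamma^2 .$$
The kernel is *strongly transient* if $G^*<\infty$. Irreducibility gives $b(k)\ge c|k|^2$, so every kernel in $d\ge5$ is strongly transient.

### Previous results

The main theorem of Gärtner, den Hollander and Maillard [1, Theorem 1.5] states that $\lambda_p\equiv\gamma$ for centred kernels of finite variance in $d\le4$, and that for $d\ge5$:

- (a) $\lambda_p(\kappa)\to\lambda_p(0)$ as $\kappa\downarrow0$;
- (b) $\lambda_p(\kappa)\to\rho\gamma$ as $\kappa\to\infty$, with no rate;
- (c) the model is intermittent for small $\kappa$, if $a$ is centred with finite variance.

For the simple random walk kernel in $d\ge5$ they conjectured [1, Conjecture 1.6] that
$$\lim_{\kappa\to\infty}2d\kappa[\lambda_p(\kappa)-\rho\gamma]=\beta G^*+1_{\{d=5\}}(2d)^5(p\beta)^2\mathcal P_5,\tag{1.1}$$
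where
$$\mathcal P_5=\sup_f\Big[\iint\frac{f^2(x)f^2(y)}{16\pi^2|x-y|}\,dx\,dy-\|\nabla f\|_2^2\Big].$$
Here and below, $\sup_f$ is over real $f\in H^1(\mathbb R^5)$ with $\|f\|_2=1$. Analogues of (1.1) are known for two reversible catalysts, independent walks and exclusion [3, 4].

Maillard, Mountford and Schöpfer [2] later proved that, for symmetric $a$, one has $\lambda_p<\gamma$ if and only if $G^*<\infty$. They also proved $\lambda_p<\gamma$ for centred kernels of finite variance in $d\ge5$. They listed four open problems for strongly transient kernels: (a), (b), (c), and convexity in $\kappa$. The last is also Problem (2) in [1, Section 1.8]. To my knowledge, these problems and (1.1) have remained open.

### New results

Suppose that $d=5$ and $\sum_y a(y)|y|^2<\infty$. Define
$$m=\sum_ya(y)y,\qquad b_0(k)=\tfrac12\sum_ya(y)(k\cdot y)^2,$$
$$D(\mu)=\int_{\mathbb R^5}\frac{|\hat\mu|^2}{b_0^2}\,dk,\qquad\mathcal P=\sup_f\big[D(f^2)-\|\nabla f\|_2^2\big].$$
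The function $|k|^{-4}$ is the Fourier transform of $1/(16\pi^2|x|)$, so Hardy's inequality gives $D(f^2)\le C\|\nabla f\|_2$. Together with dilation of $f$, this shows that $0<\mathcal P<\infty$ and
$$\sup_f\big[hD(f^2)-\|\nabla f\|_2^2\big]=h^2\mathcal P,\qquad h>0.\tag{1.2}$$
In this case put
$$\mathcal V(h)=\big(h^2\mathcal P-|m|^2/4\big)_+ .$$
If $d\ge6$, or if $d=5$ and $a$ has infinite second moment, put $\mathcal V\equiv0$.

**Theorem 1.** For every $d\ge5$, every irreducible kernel $a$ and every $p\in\mathbb N$,
$$\lim_{\kappa\to\infty}\kappa[\lambda_p(\kappa)-\rho\gamma]=\beta\Gamma+\mathcal V(p\beta),\qquad\text{where }\ \Gamma=\int\frac{dk}{b\,\omega}.$$

This has three consequences.

1. **Conjecture (1.1) holds.** For simple random walk, $\omega=2d\,b$, $b_0=|k|^2/(2d)$ and $m=0$. Hence $\Gamma=G^*/(2d)$, and $\mathcal P=(2d)^4\mathcal P_5$ by (1.2).
2. In $d=5$ with finite variance, the model is **intermittent for all large $\kappa$** whenever $|m|<4\beta\sqrt{\mathcal P}$, since then $\mathcal V(2\beta)>\mathcal V(\beta)$. This includes all centred kernels of finite variance.
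3. A drift creates a threshold that does not appear in (1.1). In $d=5$ with finite variance, the polaron term $\mathcal V(p\beta)$ is nonzero exactly when $p>|m|/(2\beta\sqrt{\mathcal P})$.

**Theorem 2.** Let $d\ge1$ and assume only that $G^*<\infty$. Then:

- (a) $\lim_{\kappa\downarrow0}\lambda_p(\kappa)=\lambda_p(0)$ for every $p$;
- (b) $\lim_{\kappa\to\infty}\lambda_p(\kappa)=\rho\gamma$ for every $p$;
- (c) the model is intermittent for all sufficiently small $\kappa\ge0$;
- (d) $\sup_\kappa\lambda_p(\kappa)<\gamma$ for every $p$.

**Theorem 3.** Fix $d\ge5$, $p$ and $\rho$. For every sufficiently small $\gamma>0$ there is a nearest-neighbour kernel with $\lambda_p(\gamma^2)>\lambda_p(0)$. In particular, the bounded function $\kappa\mapsto\lambda_p(\kappa)$ is not convex.

The kernel in Theorem 3 has a drift. We do not settle convexity for symmetric kernels, nor intermittency for large $\kappa$ when $d\ge6$.

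### Method and credits

We first compare the expectation over the voter model with a Gaussian expression, uniformly in the Feynman–Kac paths. We then split that expression at frequency of order $1/\kappa$. High frequencies produce $\Gamma$ and low frequencies produce $\mathcal V$.

The Gaussian approximation and the two contributions were predicted heuristically in the appendix of [1]. Lemma 2.1 uses the martingale and coupling method of Redig and Völlering [5]. Section 4 adapts Nelson's stochastic-integral treatment of ultraviolet divergences, as developed in [6, 7], and is in the spirit of the Lieb–Yamazaki bound [8]. Lemma 5.2 is a mean-field bound of Donsker–Varadhan type [9] with an added drift, and its proof uses Maurey's sampling argument. The Poisson representation and block decoupling used for Theorem 2(a) follow the strategy of [1].

From now on $G^*<\infty$, and $r,r'>1$ denote conjugate exponents.

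## 2. Gaussian comparison

Let $(\xi_s)_{s\in\mathbb R}$ be the stationary voter model with marginal $\mu_\rho$ and expectation $\mathbb E$. Let $P_t$ be its semigroup. Site $z$ flips at rate
$$c_z(\eta)=\sum_ya(y)1\{\eta(z+y)\ne\eta(z)\}\le1.$$
By duality, $\mu_\rho(\eta(0)\ne\eta(y))$ equals $2\rho(1-\rho)$ times the probability that the symmetrised walk started from $y$ never hits $0$. This probability is even in $y$, and its average under $a$ is the escape probability $1/G$. Therefore
$$\mu_\rho(c_z)=2\chi.\tag{2.1}$$

Let $a_t$ be the transition function of the rate-one walk with step law $a$. Since $\hat a_t=e^{-t\alpha}$,
$$a_t(x)\le g(t),\qquad\sum_za_s(z-x)a_{s'}(z-x')\le g(s+s').\tag{2.2}$$

### A concentration inequality

For continuous $f$, let $\nabla_zf(\eta)$ be the change in $f$ when $\eta(z)$ is flipped. Put $\delta f(z)=\|\nabla_zf\|_\infty$ and $[f]=\sum_z\delta f(z)$. Functions with $[f]<\infty$ lie in the domain of the generator, which acts on them as $\sum_zc_z\nabla_z$ [10, Theorem I.3.9].

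Consider two voter models driven by the same graphical representation and differing initially only at $z$. They differ at $(x,t)$ with probability $a_t(z-x)$. Hence
$$\delta(P_tf)(z)\le\sum_x\delta f(x)\,a_t(z-x).\tag{2.3}$$

We also need that $P_tf\to\mu_\rho(f)$ in $L^2(\mu_\rho)$ when $[f]<\infty$. The martingale $P_{T-s}F(\xi_s)$ and the Efron–Stein inequality for $\nu_\rho$ give
$$\operatorname{Var}_{\nu_\rho P_T}(F)\le\|\delta P_TF\|_2^2+\int_0^T\|\delta P_vF\|_2^2\,dv .$$
Take $F=P_tf$ and let $T\to\infty$. By (2.2) and (2.3), $\operatorname{Var}_{\mu_\rho}(P_tf)\le[f]^2\int_0^\infty g(2t+2v)\,dv$, which tends to $0$.

Now let $(f_v)_{v\le0}$ be a measurable family with $\mu_\rho(f_v)=0$, such that $w_v=[f_v]$ is integrable and bounded by $w_*$. Note that $\|f_v\|_\infty\le w_v$. Put
$$Y=\int_{-\infty}^0f_v(\xi_v)\,dv,\qquad F_s=\int_s^0P_{v-s}f_v\,dv,\qquad\Theta(x)=e^x-1-x.$$

**Lemma 2.1.** We have
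$$\mathbb E\exp\Big(Y-\int_{-\infty}^0\sum_zc_z(\xi_s)\,\Theta\big(\nabla_zF_s(\xi_s)\big)\,ds\Big)=1\tag{2.4}$$
and
$$\log\mathbb Ee^Y\le e^{w_*G}\,G^*\int_{-\infty}^0 w_v^2\,dv.\tag{2.5}$$

*Proof.* The martingale
$$N_s=\mathbb E[Y\mid\xi_v,\,v\le s]=\int_{-\infty}^sf_v(\xi_v)\,dv+F_s(\xi_s)$$
is bounded. By the $L^2$ convergence just proved, it tends to $0$ as $s\to-\infty$. We have $[F_s]\le\int w_v\,dv$ and $\partial_sF_s=-f_s-\sum_zc_z\nabla_zF_s$. Thus $N$ is the compensated sum of its jumps, which have size $\nabla_zF_s$ and rate $c_z$. The associated exponential local martingale is bounded because $\Theta\ge0$. This proves (2.4).

Extend $w$ by zero to positive times. By (2.2) and (2.3), $\delta F_s(z)\le w_*G$ and
$$\int\|\delta F_s\|_2^2\,ds\le\int_0^\infty\!\!\int_0^\infty g(v+v')\int w_{s+v}w_{s+v'}\,ds\,dv\,dv'\le G^*\int w_v^2\,dv.$$
Since $\Theta(x)\le x^2e^{|x|}$, (2.5) follows from (2.4). ∎

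### The quadratic functional

Fix $t>0$ and paths $X_1,\dots,X_p:[0,t]\to\mathbb Z^d$. Define
$$S=\sum_{q=1}^p\int_0^t\big(\xi_{-v}(X_q(v))-\rho\big)\,dv,\qquad\Phi=\log\mathbb Ee^{\gamma S}.$$
Let $\mathrm E$ denote expectation when the $X_q$ are independent walks with generator $\kappa\Delta$, started at $0$. The Feynman–Kac formula gives
$$p[\lambda_p(\kappa)-\rho\gamma]=\lim_{t\to\infty}t^{-1}\log\mathrm Ee^\Phi.\tag{2.6}$$
For $s\ge0$ set
$$\phi_s(z)=\sum_q\int_0^{s\wedge t}a_{s-v}(z-X_q(v))\,dv,\qquad Q_s=\|\phi_s\|_2^2,\qquad H=\int_0^\infty Q_s\,ds.$$
In Fourier variables,
$$\hat\phi_s(k)=\int_0^{s\wedge t}e^{-(s-v)\alpha(k)}J_v(k)\,dv,\qquad J_v(k)=\sum_qe^{ik\cdot X_q(v)}.$$
For all paths,
$$0\le\phi_s\le pG,\qquad|\hat\phi_s|\le p/b,\qquad Q_s\le p^2G^*,\qquad\int_0^\infty|\hat\phi_s|^2ds\le p^2t/b^2,\tag{2.7}$$
the last by Young's convolution inequality. Dominated convergence also gives
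$$\int_t^\infty Q_s\,ds\le p^2\int\frac{\min(t,1/b)^2}{2b}\,dk=o(t).\tag{2.8}$$
For $\delta>0$, let $U_\delta$ be the Lebesgue measure of $\{s\ge0:Q_s>\delta^2\}$.

**Proposition 2.2.** For every $\varepsilon>0$ there are $\delta>0$ and $C<\infty$, independent of $t$ and of the paths, such that
$$|\Phi-\beta H|\le\varepsilon H+CU_\delta .$$

*Proof.* For $Y=\theta S$ we have $F_{-s}(\eta)=\theta\sum_z\phi_s(z)(\eta(z)-\rho)$. Thus (2.4) reads
$$\mathbb Ee^{\theta S-A_\theta}=1,\qquad A_\theta=\int_0^\infty\sum_zc_z(\xi_{-s})\,\Theta\big(\theta\phi_s(z)(1-2\xi_{-s}(z))\big)\,ds.\tag{2.9}$$
Put
$$\Upsilon=\int_0^\infty\sum_z\phi_s(z)^2\big(c_z(\xi_{-s})-2\chi\big)\,ds,\qquad R=\int_0^\infty Q_s^{3/2}\,ds.$$
Taylor's formula and $\|\phi_s\|_3\le\|\phi_s\|_2$ give
$$\big|A_\theta-\theta^2\chi H-\tfrac12\theta^2\Upsilon\big|\le C_\theta R.$$
By (2.1) and $[c_z]\le2$, we can apply (2.5) to $h\Upsilon$, with $w_{-s}\le2|h|Q_s$. For every real $h$,
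$$\log\mathbb Ee^{h\Upsilon}\le4h^2e^{2|h|p^2GG^*}G^*\int_0^\infty Q_s^2\,ds.\tag{2.10}$$
Since $Q_s$ is bounded, it follows that $\log\mathbb Ee^{hA_\theta}\le h\theta^2\chi H+C_{h,\theta}R$.

Apply Hölder's inequality to $e^{\gamma S}=e^{\gamma S-A_{r\gamma}/r}e^{A_{r\gamma}/r}$ and use (2.9):
$$\Phi\le\tfrac1{r'}\log\mathbb Ee^{r'A_{r\gamma}/r}\le r\beta H+C_rR.$$
Apply it also to $1=\mathbb E[e^{\gamma S/r}e^{-A_{\gamma/r}}]$:
$$\Phi\ge-\tfrac r{r'}\log\mathbb Ee^{-r'A_{\gamma/r}}\ge\beta H/r-C_rR.$$
Finally, $R\le\delta H+(p^2G^*)^{3/2}U_\delta$. Choose $r$ close to $1$, and then $\delta$ small. ∎

## 3. The error term

**Lemma 3.1.** Fix $h,\delta>0$. The quantity $\limsup_{t\to\infty}t^{-1}\log\mathrm Ee^{hU_\delta}$ tends to $0$ as $\kappa\to\infty$. If $d\ge3$, it is $O(\kappa^{-2})$.

*Proof.* Choose $L$ with $p^2\int e^{-2Lb}b^{-2}\,dk\le\delta^2/4$. The part of $\phi_s$ coming from times $v<s-L$ then has $\ell^2$ norm at most $\delta/2$.

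For $0\le j\le t/L$, let $\ell_{q,j}$ be the local time of $X_q$ during $[jL,(j+1)L]$. For other $j$ put $\ell_{q,j}=0$. We have $a_v\le e^La_L$ for $v\le L$. So, for $s\in[jL,(j+1)L)$, the remaining part of $\phi_s$ is pointwise at most
$$e^L\sum_qa_L*(\ell_{q,j-1}+\ell_{q,j}).$$
Call $(q,j)$ *bad* if $\|\ell_{q,j}\|_2>\delta e^{-L}/(4p)$. If $Q_s>\delta^2$, then $(q,j-1)$ or $(q,j)$ is bad for some $q$. Hence $U_\delta$ is at most $2L$ times the number of bad pairs. Pairs are bad independently with a common probability $\pi_\kappa$, so
$$\limsup_{t\to\infty}t^{-1}\log\mathrm Ee^{hU_\delta}\le pL^{-1}e^{2hL}\pi_\kappa .$$
For $\ell=\ell_{1,0}$, Cauchy–Schwarz and the Markov property give
$$\mathrm E\|\ell\|_2^4\le L\,\mathrm E\|\ell\|_3^3\le6L^2\Big(\int_0^L\mathrm P(X_1(v)=0)\,dv\Big)^2\le6L^2\Big(\int\min\big(L,\tfrac1{\kappa\omega}\big)\,dk\Big)^2.$$
The right side tends to $0$, and is $O(\kappa^{-2})$ if $d\ge3$. Markov's inequality gives the same conclusions for $\pi_\kappa$. ∎

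In Sections 4–6 we assume $d\ge5$. For a path functional $Y$ depending on $t$ and $\kappa$, write
$$\overline\Lambda(Y)=\limsup_{\kappa\to\infty}\,\limsup_{t\to\infty}\frac\kappa t\log\mathrm Ee^Y,$$
and define $\underline\Lambda(Y)$ with two lower limits. For $\Lambda\in\{\overline\Lambda,\underline\Lambda\}$, Hölder's inequality gives
$$\Lambda(Y+Y')\le\tfrac1r\Lambda(rY)+\tfrac1{r'}\overline\Lambda(r'Y').\tag{3.1}$$
For $M\ge1$, split $Q_s=\int|\hat\phi_s|^2\,dk$ into the part $Q_s^<$ from $|k|\le M/\kappa$ and the part $Q_s^>$ from $|k|>M/\kappa$. Split $H=H^<+H^>$ accordingly.

## 4. High frequencies

**Proposition 4.1.** For every real $h$, of either sign, $\limsup_{M\to\infty}\overline\Lambda(hH^>)\le hp\Gamma$.

*Proof.* **Step 1: a decomposition.** Integrate the identity $\partial_s|\hat\phi_s|^2=-2b|\hat\phi_s|^2+2\cdot1_{\{s<t\}}\operatorname{Re}(\overline{\hat\phi_s}J_s)$ to get
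$$\int_0^\infty|\hat\phi_s|^2\,ds=b^{-1}\operatorname{Re}\int_0^t\overline{\hat\phi_s}J_s\,ds.$$
The process $n_s=J_s+\kappa\omega\int_0^sJ_v\,dv$ is a martingale. The product rule gives
$$(\bar\alpha+\kappa\omega)\int_0^t\overline{\hat\phi_s}J_s\,ds=\int_0^t|J_s|^2\,ds+\int_0^t\overline{\hat\phi_s}\,dn_s-\overline{\hat\phi_t}J_t .$$
Put
$$\sigma(k)=\frac{1\{|k|>M/\kappa\}}{b(\bar\alpha+\kappa\omega)},\qquad w(x)=\int\operatorname{Re}\sigma(k)\,e^{ik\cdot x}\,dk.$$
The function $\operatorname{Re}\sigma$ is even and nonnegative. Integration over $k$ yields
$$H^>=pt\,w(0)+I_t+\mathcal M_t+O(1),\tag{4.1}$$
where
$$I_t=\sum_{q\ne q'}\int_0^tw\big(X_q(s)-X_{q'}(s)\big)\,ds,\qquad\mathcal M_t=\operatorname{Re}\int\sigma\int_0^t\overline{\hat\phi_s}\,dn_s\,dk.$$
For fixed $\kappa$ and $M$, the $O(1)$ term is bounded uniformly in $t$ and the paths.

Since $|\sigma|\le1/(\kappa b\omega)$, dominated convergence gives $\kappa w(0)\to\Gamma$ as $\kappa\to\infty$. We also have, as $d\ge5$,
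$$|\sigma(k)|\le\frac{C}{\kappa(|k|+M/\kappa)^4},\qquad\int\frac{dk}{(|k|+M/\kappa)^4|k|^2}\le\frac{C\kappa}M.\tag{4.2}$$

**Step 2: the term $I_t$.** Let
$$\varrho=\sup_l\int\frac{\operatorname{Re}\sigma(k)}{2\kappa\,\omega(k+l)}\,dk.$$
Split the integral according to which of $k$ and $k+l$ is closer to $0$ on the torus, and bound both factors using the closer point. Then (4.2) gives $\varrho\le C/(M\kappa)$.

Let $\widetilde X=X_1-X_2$. For $0=s_0<s_1<\dots<s_n$,
$$\mathrm E\prod_{j=1}^ne^{ik_j\cdot\widetilde X(s_j)}=\exp\Big(-2\kappa\sum_{j=1}^n(s_j-s_{j-1})\,\omega(k_j+\dots+k_n)\Big).$$
Integrate over the time increments, and then over $k_1,\dots,k_n$ in that order against $\operatorname{Re}\sigma$. This gives
$$\Big|\mathrm E\Big(\int_0^tw(\widetilde X(s))\,ds\Big)^n\Big|\le n!\,\varrho^n.$$
Sum the exponential series and use Hölder's inequality over the pairs $(q,q')$. For each fixed real $\theta$ and all large $\kappa$, we obtain
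$$\sup_t\mathrm Ee^{2\theta I_t}<\infty.\tag{4.3}$$

**Step 3: the martingale.** The walk $X_q$ jumps by a given unit vector $e$ at rate $\kappa$. The corresponding jump of $\mathcal M$ is
$$d_s^{q,e}=\operatorname{Re}\int\sigma\,\overline{\hat\phi_s}\,e^{ik\cdot X_q(s-)}(e^{ik\cdot e}-1)\,dk.$$
Since $\sum_e|e^{ik\cdot e}-1|^2=2\omega$, Cauchy–Schwarz and (4.2) give
$$\kappa\sum_{q,e}(d_s^{q,e})^2\le2p\kappa\,Q_s^>\int|\sigma|^2\omega\,dk\le\eta\,Q_s^>,\qquad\eta=C/M.$$
In particular, the jumps are uniformly $O(\kappa^{-1/2})$. We have $\Theta(x)\le x^2$ for $|x|\le1$. So, for large $\kappa$, the exponential supermartingale of $2\theta\mathcal M$ gives
$$\mathrm E\exp\big(2\theta\mathcal M_t-4\theta^2\eta H^>\big)\le1.\tag{4.4}$$

By (4.1),
$$(\theta-2\eta\theta^2)H^>=\theta pt\,w(0)+\theta I_t+\big(\theta\mathcal M_t-2\eta\theta^2H^>\big)+O(1).$$
Cauchy–Schwarz with (4.3) and (4.4) now gives $\overline\Lambda\big((\theta-2\eta\theta^2)H^>\big)\le\theta p\Gamma$. For large $M$, the equation $\theta-2\eta\theta^2=h$ has a solution $\theta_M$ with $\theta_M\to h$. ∎

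## 5. Low frequencies

**Proposition 5.1.** Let $h>0$. Then $\overline\Lambda(hH^<)\le p\mathcal V(ph)$ for every $M$, and $\lim_{M\to\infty}\underline\Lambda(hH^<)=p\mathcal V(ph)$.

### The cases with $\mathcal V\equiv0$

By (2.7),
$$0\le\frac\kappa tH^<\le p^2\kappa^{5-d}\int_{|k|\le M}\big(\kappa^2b(k/\kappa)\big)^{-2}\,dk.$$
The integrand is at most $C|k|^{-4}$, which settles $d\ge6$.

If $d=5$ and the second moment is infinite, then $\sum_ya(y)(k\cdot y)^2=\infty$ for all $k$ outside a proper linear subspace. For such $k$, Fatou's lemma gives $\kappa^2b(k/\kappa)\to\infty$. Dominated convergence settles this case too.

For the rest of the section, $d=5$ and the second moment is finite.

### A Brownian estimate

Let $B$ be Brownian motion on $\mathbb R^5$ whose generator is the continuum Laplacian, also written $\Delta$. Put
$$Z(s)=B(s)-ms,\qquad L_\tau=\frac1\tau\int_0^\tau\delta_{Z(s)}\,ds,\qquad D_M(\mu)=\int_{|k|\le M}b_0^{-2}|\hat\mu|^2\,dk.$$
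On $[0,s]$, the law of $Z$ relative to that of $B$ has the Girsanov density
$$\exp\big(-m\cdot(B(s)-B(0))/2-s|m|^2/4\big).\tag{5.1}$$

**Lemma 5.2.** For $\theta>0$, $\ \limsup_{\tau\to\infty}\tau^{-1}\log\mathrm Ee^{\theta\tau D_M(L_\tau)}\le\mathcal V(\theta)$.

*Proof.* For $\delta>0$ let
$$W(x)=\int_{\mathbb R^5}b_0(k)^{-2}e^{-\delta|k|^2}e^{ik\cdot x}\,dk.$$
This function is continuous, positive definite and vanishes at infinity. It is nonnegative because $b_0^{-2}=\int_0^\infty ve^{-vb_0}\,dv$. Write $\|\mu\|_W^2=\iint W(x-y)\,\mu(dx)\mu(dy)$. Then
$$e^{-\delta M^2}D_M(\mu)\le\|\mu\|_W^2\le D(\mu).$$
Since $\delta$ is arbitrary and $\mathcal V$ is continuous, it suffices to prove the lemma with $\|L_\tau\|_W^2$ in place of $D_M(L_\tau)$.

**Step 1: linearisation.** The path leaves the ball of radius $\tau^2$ before time $\tau$ with probability at most $Ce^{-c\tau^3}$. As $\|L_\tau\|_W^2\le W(0)$, we may discard this event.

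Fix $n$. The empirical measure $\mu$ of $n$ independent samples from $L_\tau$ satisfies $\|L_\tau-\mu\|_W^2\le W(0)/n$ on average, hence for some choice of the samples. Round these points to $\tau^{-1}\mathbb Z^5$. For large $\tau$, we obtain a deterministic family of at most $C_n\tau^{15n}$ measures $\mu=n^{-1}\sum_{j=1}^n\delta_{x_j}$, one of which satisfies $\|L_\tau-\mu\|_W^2\le2W(0)/n$. For that $\mu$, with $V_\mu=2\theta\,W*\mu$,
$$\theta\tau\|L_\tau\|_W^2\le\int_0^\tau V_\mu(Z(s))\,ds-\theta\tau\|\mu\|_W^2+2\theta\tau W(0)/n.\tag{5.2}$$

Let $E_\mu=\sup_f[\int V_\mu f^2-\|\nabla f\|_2^2]\ge0$ be the top of the $L^2$ spectrum of $\Delta+V_\mu$. We have $\int V_\mu f^2\le\theta\|\mu\|_W^2+\theta D(f^2)$. So (1.2) gives
$$\zeta_\mu:=(E_\mu-|m|^2/4)_+\le\theta\|\mu\|_W^2+\mathcal V(\theta).\tag{5.3}$$

**Step 2: a bound uniform in the points $x_j$.** Fix $\varepsilon>0$, and choose $R$ so that $W(x)\le\varepsilon$ for $|x|>R$. Let $K_j$ be the closed ball of radius $R$ about $x_j$, and put $V_j=(2\theta/n)W(\cdot-x_j)1_{K_j}$. Then
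$$\sum_jV_j\le V_\mu\le\sum_jV_j+2\theta\varepsilon.$$
Let $T^j_s$ be the Feynman–Kac semigroup of $Z$ with potential $V_1+\dots+V_j$. Operator norms below are on $L^\infty$, and constants do not depend on $s$ or on $x_1,\dots,x_n$.

The operator $e^{\Delta+V_\mu}$ is bounded from $L^2$ to $L^\infty$, uniformly in $\mu$. Hence $\|e^{s(\Delta+V_\mu)}1_{K_j}\|_\infty\le Ce^{sE_\mu}$ for $s\ge1$, and this bound is trivial for $s\le1$. For paths that start and end in $K_j$, the density (5.1) is at most $e^{|m|R-s|m|^2/4}$. Therefore
$$\|V_jT_s^jV_j\|\le Ce^{s\zeta_\mu}.$$
With $\star$ denoting convolution in time, two applications of Duhamel's formula give
$$T^j=T^{j-1}+T^{j-1}\star(V_jT^{j-1})+T^{j-1}\star(V_jT^jV_j)\star T^{j-1}.$$
Since $\|T_s^0\|=1\le e^{s\zeta_\mu}$, induction on $j$ yields $\|T_s^n\|\le C(1+s)^Ne^{s\zeta_\mu}$, with $N$ depending only on $n$. Thus
$$\mathrm E\exp\int_0^\tau V_\mu(Z(s))\,ds\le C(1+\tau)^Ne^{\tau(\zeta_\mu+2\theta\varepsilon)}.$$
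Combine this with (5.2) and (5.3), and sum over the polynomially many $\mu$. The upper limit in question is at most $\mathcal V(\theta)+2\theta\varepsilon+2\theta W(0)/n$. Let $\varepsilon\downarrow0$ and $n\to\infty$. ∎

### The moving frame

Put $\tilde\alpha(k)=\alpha(k)+ik\cdot m$. Then
$$\operatorname{Re}\tilde\alpha=b,\qquad|\tilde\alpha|\le b_0\le Cb,\qquad\kappa^2\tilde\alpha(k/\kappa)\to b_0(k).$$
By dominated convergence,
$$\big(\kappa^2b(k/\kappa)\big)^{-2}\to b_0^{-2}\quad\text{and}\quad|\kappa^2\tilde\alpha(k/\kappa)|^{-2}\to b_0^{-2}\quad\text{in }L^1(\{|k|\le M\}).\tag{5.4}$$
For fixed $k$, set $K(s)=e^{-s\tilde\alpha}1_{\{s\ge0\}}$ and $\psi(v)=1_{[0,t]}(v)\sum_qe^{ik\cdot(X_q(v)-mv)}$. Then
$$|\hat\phi_s|=|(K\star\psi)(s)|,\qquad\|K\|_1=1/b.\tag{5.5}$$
By the invariance principle, $Z_q^\kappa(s)=\kappa^{-1}X_q(\kappa s)-ms$ converges in law to $Z$ as $\kappa\to\infty$.

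### Upper bound in Proposition 5.1

Fix $\tau$, and cut $[0,t]$ into blocks of length $T=\tau\kappa$. Obtain $\psi^{\rm av}$ from $\psi$ by replacing it with its average on each complete block. The function $I(s)=\int_0^s(\psi-\psi^{\rm av})$ is supported in $[0,t]$ and bounded by $2pT$. Integration by parts gives $K\star(\psi-\psi^{\rm av})=I-\tilde\alpha K\star I$. Hence
$$\|K\star\psi\|_2\le b^{-1}\|\psi^{\rm av}\|_2+CT\sqrt t.$$
Since $\|\psi^{\rm av}\|_2\le p\sqrt t$,
$$\|K\star\psi\|_2^2\le b^{-2}\|\psi^{\rm av}\|_2^2+Ct(T/b+T^2).$$
The integral of $T/b+T^2$ over $|k|\le M/\kappa$ is at most $C_{M,\tau}\kappa^{-2}$. Use $|\sum_qz_q|^2\le p\sum_q|z_q|^2$ on each complete block and rescale $k$. This gives
$$H^<\le p\sum_{q=1}^p\sum_{j=1}^{\lfloor t/T\rfloor}\Xi_{q,j}+C_{M,\tau}\,t\kappa^{-2}+O(1),$$
where $O(1)$ is bounded in $t$ and
$$\Xi_{q,j}=\tau\int_{|k|\le M}\big(\kappa^2b(k/\kappa)\big)^{-2}\Big|\frac1\tau\int_{(j-1)\tau}^{j\tau}e^{ik\cdot Z_q^\kappa(s)}\,ds\Big|^2dk.$$
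The $\Xi_{q,j}$ depend only on increments within their blocks, so they are i.i.d. They are bounded uniformly in $\kappa$, and by (5.4) they converge in law to $\tau D_M(L_\tau)$. Therefore
$$\overline\Lambda(hH^<)\le\frac p\tau\log\mathrm Ee^{ph\tau D_M(L_\tau)}.$$
Let $\tau\to\infty$ and apply Lemma 5.2.

### Lower bound in Proposition 5.1

Take a real $f\in C_c^\infty(\mathbb R^5)$ with $\|f\|_2=1$, supported in the ball $O=\{|x|<R\}$. Define
$$W_f(x)=\int_{|k|\le M}b_0(k)^{-2}\,\overline{\widehat{f^2}(k)}\,e^{ik\cdot x}\,dk.$$
This function is real, bounded and uniformly continuous, and $\int W_ff^2=D_M(f^2)$.

For $s\le t$, apply $|z|^2\ge2\operatorname{Re}(\bar z_0z)-|z_0|^2$ with $z=(K\star\psi)(s)$ and $z_0=p\widehat{f^2}(\kappa k)/\tilde\alpha(k)$. Note that
$$\Big|\tilde\alpha\int_0^t(K\star\psi)(s)\,ds-\int_0^t\psi(v)\,dv\Big|\le p\min(t,1/b),\qquad\int b^{-2}\min(t,1/b)\,dk=o(t).$$
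Integrate over $s\le t$ and $|k|\le M/\kappa$, rescale, and use (5.4). We obtain
$$H^<\ge2p\sum_q\int_0^{t/\kappa}W_f(Z_q^\kappa(s))\,ds-\frac t\kappa\big(p^2D_M(f^2)+\varepsilon_\kappa\big)-o(t).\tag{5.6}$$
Both errors are deterministic, and $\varepsilon_\kappa\to0$ as $\kappa\to\infty$.

Put $V=2phW_f$. For $\tau>1$, the Markov property at multiples of $\tau$ gives
$$\liminf_{t\to\infty}\frac\kappa t\log\mathrm Ee^{\int_0^{t/\kappa}V(Z_1^\kappa(s))ds}\ge\frac1\tau\log\inf_{|x|\le R}\mathrm E\Big[e^{\int_0^\tau V(x+Z_1^\kappa(s))ds};\ x+Z_1^\kappa(\tau)\in O\Big].$$
Apply the invariance principle along convergent sequences of starting points. It shows that the lower limit of this infimum as $\kappa\to\infty$ is at least the same infimum for $Z$. By (5.1), the latter is at least
$$e^{-|m|R-\tau|m|^2/4}\inf_{|x|\le R}\big(e^{\tau(\Delta+V)}1_O\big)(x).$$
The kernel of $e^{\Delta+V}$ is bounded below on $\overline O\times\overline O$, and $|f|\le C1_O$. Hence, with $c>0$ independent of $\tau$,
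$$\inf_{|x|\le R}\big(e^{\tau(\Delta+V)}1_O\big)(x)\ge c\,\langle f,e^{(\tau-1)(\Delta+V)}f\rangle\ge c\,e^{(\tau-1)(\int Vf^2-\|\nabla f\|_2^2)}.$$
The last step is Jensen's inequality for the spectral measure of $f$. Let $\tau\to\infty$, and use (5.6) and the independence of the $p$ walks:
$$\underline\Lambda(hH^<)\ge p\big[phD_M(f^2)-\|\nabla f\|_2^2-|m|^2/4\big].$$
By density this extends to all normalised $f\in H^1$. Let $M\to\infty$ and optimise over $f$ using (1.2). Since also $H^<\ge0$, we get $\liminf_{M\to\infty}\underline\Lambda(hH^<)\ge p\mathcal V(ph)$. This completes the proof of Proposition 5.1. ∎

## 6. Proof of Theorem 1

Let $\Psi(h)=p[h\Gamma+\mathcal V(ph)]$, a continuous function of $h>0$. By (3.1),
$$\overline\Lambda(hH)\le\tfrac1r\overline\Lambda(rhH^<)+\tfrac1{r'}\overline\Lambda(r'hH^>),$$
$$\underline\Lambda\big(\tfrac hrH^<\big)\le\tfrac1r\underline\Lambda(hH)+\tfrac1{r'}\overline\Lambda\big(-\tfrac{r'h}rH^>\big).$$
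Let $M\to\infty$ using Propositions 4.1 and 5.1, and then let $r\downarrow1$. This gives
$$\overline\Lambda(hH)=\underline\Lambda(hH)=\Psi(h).$$

Take $0<\varepsilon<\beta$. By Proposition 2.2,
$$\Phi\le(\beta+\varepsilon)H+CU_\delta,\qquad(\beta-\varepsilon)H\le\Phi+CU_\delta.$$
Lemma 3.1 gives $\overline\Lambda(hU_\delta)=0$ for every $h>0$. So (3.1) yields
$$r\Psi\big((\beta-\varepsilon)/r\big)\le\underline\Lambda(\Phi)\le\overline\Lambda(\Phi)\le\tfrac1r\Psi\big(r(\beta+\varepsilon)\big).$$
Let $\varepsilon\downarrow0$ and $r\downarrow1$. By (2.6), $p\kappa[\lambda_p(\kappa)-\rho\gamma]\to\Psi(\beta)$, as claimed. ∎

## 7. Proof of Theorem 2

We write $\lambda_p(\kappa;\gamma)$ when the coupling constant varies.

**Part (d).** By (2.5), uniformly in the paths,
$$\log\mathbb Ee^{\theta S}\le C\theta^2t,\qquad0\le\theta\le1.\tag{7.1}$$
Also $S\le p(1-\rho)t$. For $\theta\le\min(1,\gamma)$ it follows that $\lambda_p(\kappa)\le\gamma-\theta(1-\rho)+C\theta^2$. Take $\theta$ small.

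**Part (b).** Proposition 2.2 and $U_\delta\le H/\delta^2$ give $\Phi\le C_0H$ for a constant $C_0$. For every $\delta>0$, (2.7) and (2.8) give
$$H\le\delta^2t+p^2G^*U_\delta+o(t).$$
By Lemma 3.1, $\limsup_{\kappa\to\infty}p[\lambda_p(\kappa)-\rho\gamma]\le C_0\delta^2$. Let $\delta\downarrow0$.

**Part (a).** Forbidding jumps gives $\lambda_p(\kappa)\ge\lambda_p(0)-2d\kappa$. Jensen's inequality gives $\lambda_p(\kappa;\gamma)\le\lambda_1(\kappa;p\gamma)/p$, with equality at $\kappa=0$. It therefore suffices to prove $\limsup_{\kappa\downarrow0}\lambda_1(\kappa)\le\lambda_1(0)$.

Fix a path $X$ on $[0,t]$, where $t=nL$, and cut $[0,t]$ into $n$ blocks of length $L$. Let $\Pi$ be a Poisson process of rate $\gamma$ on $[0,t]$. For each $v\in\Pi$, start a walk with step law $a$ from $X(v)$ at time $v$, and let these walks coalesce. Let $N$ be the eventual number of distinct walks, and let $\mathbf E$ denote expectation over $\Pi$ and the walks. Compute in two ways the probability that $\xi_{-v}(X(v))=1$ for all $v\in\Pi$. By duality [1, Lemma 1.1],
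$$\mathbb E\exp\Big(\gamma\int_0^t\big(\xi_{-v}(X(v))-1\big)\,dv\Big)=\mathbf E\rho^N.\tag{7.2}$$

*A coupling.* Begin with independent walks $Y_v$, $v\in\Pi$. Within each block, add the walks one at a time. Each follows $Y_v$ until it meets a trajectory already constructed in that block, and follows that trajectory afterwards. Call $v$ a *leader* if no such meeting occurs. The number $N_j$ of leaders in block $j$ is the eventual number of distinct walks in that block's system. The $N_j$ are independent.

Now merge the block systems, from the last block to the first. A walk follows its block trajectory until it meets an already constructed trajectory from a later block, and then follows that one. Since the block systems are independent, the result has the law of the full coalescing system.

Let $N'$ be the number of $v\in\Pi$ for which $Y_v$ meets some $Y_{v'}$ from a later block. Leaders not counted by $N'$ keep their trajectories and never meet one another. Hence
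$$N\ge\sum_jN_j-N'.\tag{7.3}$$

*Exponential moments of $N'$.* Let $s<v$. A first meeting of $Y_s$ and $Y_v$ occurs at time $v$ or at a jump of one of the two walks. Let $\mathcal N_v$ be the rate-one jump clock of $Y_v$. By (2.2),
$$\mathbf P(Y_s\text{ meets }Y_v\mid Y_v)\le g(v-s)+\int_v^\infty g(s'-s)\,\big(ds'+d\mathcal N_v(s')\big).$$
Let $\mathcal A_v$ be the integral of the right side over all $s$ in blocks before that of $v$.

Put $w=v\bmod L$ and $\bar g(w)=\int_w^\infty g$. The function $\bar g$ is bounded by $G$ and has integral $G^*$. For $c>0$, the exponential formula for Poisson processes gives
$$\mathbf Ee^{c\mathcal A_v}\le\exp\Big(c\bar g(w)+\int_w^\infty\big(c\bar g+e^{c\bar g}-1\big)\Big)=:1+\zeta(w).$$
The function $\zeta$ is bounded and tends to $0$ at infinity.

Fix $h>0$ and take $c=\gamma(e^{2h}-1)$. Given all later blocks, the contribution of a block $I$ to $N'$ is Poisson, with mean at most
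$$\gamma\sum_{v\in\Pi\text{ in later blocks}}\ \int_I\mathbf P(Y_s\text{ meets }Y_v\mid Y_v)\,ds.$$
Integrating out the blocks from first to last gives $\mathbf E\exp(2hN'-c\sum_{v\in\Pi}\mathcal A_v)\le1$. By Cauchy–Schwarz,
$$\mathbf Ee^{hN'}\le\Big(\mathbf Ee^{c\sum_{v\in\Pi}\mathcal A_v}\Big)^{1/2}\le e^{t\varepsilon_L},\qquad\varepsilon_L=\frac\gamma{2L}\int_0^L\zeta(w)\,dw.\tag{7.4}$$
Here $\varepsilon_L\to0$ as $L\to\infty$, and the bound is uniform in $X$.

*Conclusion.* Take $h=r'\log(1/\rho)$. By (7.3), (7.4), Hölder's inequality and $\rho^{rN_j}\le\rho^{N_j}$,
$$\mathbf E\rho^N\le e^{t\varepsilon_L}\prod_j\big(\mathbf E\rho^{N_j}\big)^{1/r}.$$
If $X$ is constant on block $j$, then (7.2) shows that $\mathbf E\rho^{N_j}$ equals
$$z_L:=\mathbb E\exp\Big(\gamma\int_0^L(\xi_s(0)-1)\,ds\Big).$$
Otherwise we bound it by $1$. Averaging over $X$ gives
$$\lambda_1(\kappa)-\gamma\le\varepsilon_L+L^{-1}\log\big(z_L^{1/r}+2d\kappa L\big).$$
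Let $\kappa\downarrow0$, then $L\to\infty$, then $r\downarrow1$. Since $L^{-1}\log z_L\to\lambda_1(0)-\gamma$, this proves (a).

**Part (c).** Let $F(\theta)=\lambda_1(0;\theta)-\rho\theta$. This function is convex, $F(0)=0$, and $F(\theta)=O(\theta^2)$ near $0$ by (7.1). Moreover $F(\theta)>0$ for $\theta>0$, by [1, Theorem 1.4(ii)].

If $\lambda_1(0)=\lambda_2(0)$, then $F(2\gamma)=2F(\gamma)$. Convexity would make $F$ linear on $[0,2\gamma]$, hence zero there, which is impossible. Thus $\lambda_1(0)<\lambda_2(0)$. By (a), this inequality persists for small $\kappa$. ∎

## 8. Proof of Theorem 3

Let $a^{(j)}$ be the simple random walk step law in the first $j$ coordinates. For $\gamma\le1/2$ and $0<\varepsilon\le1/4$, take
$$a=(1-\varepsilon-\gamma^2)\,a^{(4)}+\varepsilon\,a^{(d)}+\gamma^2\delta_{e_1}.$$
Its mean is $m=\gamma^2e_1$. Define $b_0$ and $\tilde\alpha$ by the same formulas as before. In this section, constants do not depend on $\varepsilon$ or $\gamma$.

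Write $k=(k',k'')\in\mathbb R^4\times\mathbb R^{d-4}$. Then
$$b\le|\tilde\alpha|\le b_0\le Cb,\qquad b_0\asymp|k'|^2+\varepsilon|k''|^2.$$
Consequently $G\le C$ and $\chi\ge c$, whereas $G^*\to\infty$ as $\varepsilon\downarrow0$.

**Upper bound at $\kappa=0$.** Since $\phi_s\le pG\le C$, (2.9) gives $\Phi\le C\gamma^2H$. For constant paths, $|\hat\phi_s|\le2p/|\alpha|$. Moreover,
$$|\alpha|^2\ge c|k'|^4+\gamma^4\sin^2k_1\ge c\,\gamma^{1/2}|k'|^{7/2}|\sin k_1|^{1/4}.$$
The function $|k'|^{-7/2}|\sin k_1|^{-1/4}$ is integrable on $[-\pi,\pi]^4$. With (2.8), this gives $H\le C\gamma^{-1/2}t+o(t)$. Hence
$$\lambda_p(0)-\rho\gamma\le C\gamma^{3/2}.\tag{8.1}$$

**Lower bound at $\kappa=\gamma^2$.** Since $\lambda_p\ge\lambda_1$, we work with a single walk $X$. Require it to make exactly one jump, equal to $e_1$, in each consecutive time interval of length $\gamma^{-2}$. This has probability $e^{-2d}$ per interval, and it ensures $|X(s)-ms|\le1$.

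For such a path and $s\le t$, the identity (5.5), which holds in any dimension, gives
$$|\hat\phi_s(k)|\ge\frac{1-e^{-sb}}{|\tilde\alpha|}-\frac{|k|}b.$$
For a small constant $c_0$, the right side is at least $c/b$ when $|k|\le c_0$ and $sb\ge1$. Since $b\asymp b_0$ and $b_0$ is homogeneous, $\int_{|k|\le c_0}b^{-2}\,dk\ge cG^*$. Therefore
$$H\ge cG^*t\quad\text{for all large }t.\tag{8.2}$$

Take $\theta=c_1/G^*$, with $c_1$ a small constant such that $\theta G\le1$. Since $\Theta(x)\ge x^2/4$ for $|x|\le1$, we have $2A_\theta\ge\theta^2\chi H+\theta^2\Upsilon/2$. Apply Cauchy–Schwarz in (2.9), and then (2.10) with $Q_s\le G^*$:
$$\log\mathbb Ee^{2\theta S}\ge-\log\mathbb Ee^{-2A_\theta}\ge\theta^2H\big(\chi-C(\theta G^*)^2\big).$$
If $c_1$ is small enough, (8.2) shows that this is at least $c\theta t$.

Now choose $\varepsilon$ so small that $2\theta\le\gamma$. Jensen's inequality gives $\Phi\ge\frac\gamma{2\theta}\log\mathbb Ee^{2\theta S}\ge c\gamma t$. Including the probability of the prescribed paths, we obtain
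$$\lambda_p(\gamma^2)-\rho\gamma\ge c\gamma-2d\gamma^2.$$
For small $\gamma$ this exceeds the bound in (8.1). A bounded convex function on $[0,\infty)$ is nonincreasing, so $\lambda_p$ is not convex. ∎
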